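\documentclass{report}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[chapter]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{chapter}

\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\tow}{\operatorname{tow}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\dabs}{\delta^{abs}}
\newcommand{\drel}{\delta^{rel}}

\begin{document}

\title{Relatively hyperbolic groups:\\ Isoperimetric inequalities in terms of absolute length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\chapter{Introduction}

\section{Preliminary remarks}

Relative hyperbolicity goes back to Gromov \cite{Gr} and was developed by Farb \cite{F} and Bowditch \cite{B}. For finitely generated groups, Osin \cite[Theorem 1.5]{O} proved that Bowditch's definition, and Farb's definition with bounded coset penetration, are equivalent to a linear relative isoperimetric inequality.

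In Osin's inequality the peripheral subgroups are discounted twice. Their relations do not contribute to the area of a loop, and each of their elements contributes only $1$ to its length. The second convention makes the inequality very demanding, since a single bound must serve infinitely many loops of the same relative length. We show that for almost malnormal subgroups this convention can be dropped: it is enough to bound the area in terms of the ordinary length. We also determine how far the linear bound can be relaxed.

Let us first review the closest earlier results.

(I) Osin's theorem was extended to countable groups by Hruska \cite{Hr}, and it has a counterpart for hyperbolically embedded subgroups due to Dahmani, Guirardel, and Osin \cite{DGO}. Finiteness of the relative Dehn function is studied in \cite{HMS}. All these papers measure loops by their relative length.

(II) There are characterizations by asymptotic cones \cite{DS,CHK}, by geodesic polygons and projections \cite{Dr,Si}, and by the cusped space and its boundaries \cite{GM,PSS}. We know of none that is based on the area of loops of given length in the ordinary Cayley graph.

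(III) A hyperbolic group is hyperbolic relative to any finite almost malnormal collection of quasi--convex subgroups \cite[Theorem 7.11]{B}. Here the hypothesis does concern the ordinary Cayley graph, but the whole group has to be hyperbolic.

(IV) A subquadratic Dehn function is linear \cite{Gr,Ol1,B2}, and the same holds for relative Dehn functions \cite[Corollary 2.57]{O}. This gap can fail for infinite presentations; see \cite{K} for recent examples. Dehn functions with weights have been used in the relative setting for other purposes \cite{JR}.

\section{Main results}

Let $G$ be a group generated by a finite symmetric set $X$, let $H_1,\dots ,H_m$ be subgroups, and put $\mathcal H=\bigsqcup_i(H_i\setminus\{1\})$. A {\it finite relative presentation}
\begin{equation}\label{pres}
G=\langle X,H_1,\dots ,H_m\mid \mathcal R\rangle
\end{equation}
is a finite set $\mathcal R$ of words over $X\cup\mathcal H$ normally generating the kernel of $F(X)*H_1*\dots *H_m\to G$. For a word $W$ in this kernel, $\Area(W)$ is the least number of conjugates of elements of $\mathcal R^{\pm1}$ whose product is $W$. The {\it relative Dehn function} $\drel(n)$ is the supremum of the areas of such words with at most $n$ letters. By Osin's theorem, $G$ is hyperbolic relative to $\{H_1,\dots ,H_m\}$ exactly when (\ref{pres}) exists and $\drel(n)=O(n)$.

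\begin{defn}
Give each letter of $X$ the weight $1$ and each $h\in\mathcal H$ the weight $|h|_X$, its word length in $G$. The {\it absolute length} of a word is the sum of the weights of its letters (we borrow the term from \cite{Da}). The {\it absolute Dehn function} $\dabs(n)$ is the largest area of a word of absolute length at most $n$ representing $1$.
\end{defn}

Clearly $\dabs\le\drel$. The function $\dabs$ is always finite, whereas $\drel$ often is not. Let
$$
\iota(t)=\max\{\,|H_i\cap gH_jg^{-1}|\;:\;|g|_X\le t,\ \text{and } i\ne j \text{ or } g\notin H_i\,\},
$$
with $\iota(t)=1$ if there are no such intersections. The collection is {\it almost malnormal} if $\iota$ takes finite values.

\begin{thm}\label{main}
For a finitely generated group $G$ and subgroups $H_1,\dots ,H_m$, these two assertions are equivalent.

1) $G$ is hyperbolic relative to $\{H_1,\dots ,H_m\}$.

2) The collection $\{H_1,\dots ,H_m\}$ is almost malnormal, and $G$ has a finite relative presentation with $\dabs(n)=O(n)$.
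\end{thm}

Both parts of 2) are elementary consequences of $\drel(n)=O(n)$, so the content of the theorem is that they suffice. Malnormality cannot be omitted, as the pair $(\mathbb Z,2\mathbb Z)$ shows. For undistorted subgroups, peripheral letters disappear from the hypothesis altogether.

\begin{cor}\label{ord}
The group $G$ is hyperbolic relative to $\{H_1,\dots ,H_m\}$ if and only if these subgroups are finitely generated, undistorted, and almost malnormal as a collection, and there is a finite relative presentation in which trivial words of length $n$ over $X$ have area $O(n)$.
\end{cor}

This contains the theorem quoted in (III), since for words over $X$ the relative area can be bounded by the ordinary area.

Under a mild condition on torsion, linearity can be relaxed. Put $\tow(0)=1$, $\tow(k+1)=2^{\tow(k)}$, and $\log^*n=\min\{k:\tow(k)\ge n\}$. Call a function {\it elementarily bounded} if it is eventually bounded by a fixed iterate of $t\mapsto 2^t$.

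\begin{thm}\label{gap}
Let $G$ be given by (\ref{pres}), and let the collection be almost malnormal with $\iota$ elementarily bounded (this is automatic if the $H_i$ are torsion free). If
$$\dabs(n)\le n\cdot 2^{o(\log^*n)},$$
then $G$ is hyperbolic relative to $\{H_1,\dots ,H_m\}$.
\end{thm}

In view of (IV), one might expect any subquadratic bound to be enough. This is false. In fact, the bounds in both theorems are optimal.

\begin{thm}\label{sharp}
For each of the following requirements there are a finitely generated group $G$, an almost malnormal collection $\{H_1,H_2,H_3\}$, and a finite relative presentation meeting it, such that $G$ is not hyperbolic relative to $\{H_1,H_2,H_3\}$.

1) $\dabs(n)\le nf(n)$ for large $n$, where $f$ is any prescribed non--decreasing unbounded function.

2) $\iota$ is elementarily bounded and $\dabs(n)\le n\cdot2^{O(\log^*n)}$.

3) $\iota$ is bounded and $\dabs(n)=O(n^{1+\varepsilon})$, where $\varepsilon>0$ is prescribed.
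\end{thm}

Theorems \ref{main} and \ref{gap} are proved in Chapter 2. The idea is that the large peripheral cells of a minimal diagram must be insulated from each other by smaller ones of comparable total size, these by still smaller ones, and so on. The tools have well-known antecedents: level curves in diagrams are standard in proofs of the subquadratic gap, and contacts between cells are counted by Euler's formula as in Olshanskii's method of contiguity subdiagrams \cite{Ol2}.

Theorem \ref{sharp} is proved in Chapter 3. The construction combines the idea of graphical small cancellation \cite{Gr2} with triangles of groups in the sense of Gersten and Stallings \cite{St}. Like Dunwoody's inaccessible group \cite{Du}, it involves an infinite nested sequence of groups.

\chapter{Absolute isoperimetric inequalities}

\section{Conventions and notation}

A {\it coset} is an element of $\bigsqcup_iG/H_i$. Thus cosets of subgroups with different indices are always distinct. Every edge of the Cayley graph $\Gamma(G,X\cup\mathcal H)$ with label in $\mathcal H$ belongs to one coset. We write $l(q)$ for the number of edges of a path $q$, and $d_X$ for the word metric.

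A van Kampen diagram over (\ref{pres}) has $\mathcal R$--cells, and $\mathcal S$--cells labelled by relations of a single $H_i$. The area of a word is the least number of $\mathcal R$--cells in a diagram for it. A diagram is {\it minimal} if its numbers of $\mathcal R$--cells, $\mathcal S$--cells, and edges form the lexicographically least triple possible for its boundary label. We use the following results of \cite{O}.

\begin{enumerate}
\item[(O1)] Every internal edge of a minimal diagram lies on an $\mathcal R$--cell (Lemma 2.15).
\item[(O2)] If $G$ is hyperbolic relative to $\{H_i\}$, then $\drel$ is linear for every finite relative presentation, and the $H_i$ are finitely generated, almost malnormal, and undistorted (Theorem 2.34, Propositions 2.29 and 2.36, Lemma 5.4).
\item[(O3)] If $\drel$ is finite and $o(n^2)$, then it is linear (Corollary 2.57).
\end{enumerate}

Call a cycle in $\Gamma(G,X\cup\mathcal H)$ {\it coset--simple} if it does not pass twice through $\mathcal H$--edges of the same coset.

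\begin{lem}\label{cut}
Let $C\ge0$ and $r\ge1$. If $\Area(q)\le Cl(q)^r$ for all coset--simple cycles $q$, then this holds for all cycles.
\end{lem}

\begin{proof}
Suppose $q=epe'p'$, where the edges $e,e'$ belong to one coset. The ends of $p$ and $p'$ lie in this coset, so each of these paths can be closed up by at most one of its edges. The resulting cycles $q_1,q_2$ are shorter than $q$, and we have $l(q_1)+l(q_2)\le l(q)$ and $\Area(q)\le\Area(q_1)+\Area(q_2)$. Induction on $l(q)$ finishes the proof.
\end{proof}

In the next two sections the collection is almost malnormal. We fix an integer $M\ge2$ bounding the number of letters in each relator and the weight of each such letter. Let $\beta(t)$ be the size of a ball of radius $t$ in $(G,d_X)$, and set
$$
\mu(t)=6t+2M\dabs(4Mt),\qquad
\varphi(t)=\mu(t)+\beta(M\mu(t))+\beta(Mt)^2\,\iota(2Mt).
$$

\section{Contacts between cells}

Let $q$ be a coset--simple cycle with $n$ edges, absolute length $L$, and area $A$. Let $\Delta$ be a minimal diagram for $q$. Its vertices map to $G$, and each $\mathcal S$--cell belongs to a coset. Since $q$ is coset--simple, every $\mathcal H$--edge of $\partial\Delta$ lies on a cell, and every $\mathcal S$--cell has at most one external edge.

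The boundary of an $\mathcal S$--cell $\Pi$ is a simple cycle. Otherwise it would contain a simple cycle not surrounding $\Pi$. The subdiagram inside this cycle would contain an $\mathcal R$--cell by (O1), and yet could be replaced by a single $\mathcal S$--cell.

Call an edge {\it short} if it lies on an $\mathcal R$--cell. There are at most $MA$ short edges, and each lies on at most one $\mathcal S$--cell. Let $\rho$ be the distance, possibly infinite, in the graph of short edges. Then $d_X\le M\rho$. By (O1), all edges of a cell except at most one are short, so a cell of perimeter at most $s$ has $\rho$--diameter at most $s$.

\begin{lem}\label{contact}
Let $t\ge1$.

1) Two vertices of an $\mathcal S$--cell $\Pi$ at $\rho$--distance at most $t$ are joined by an arc of $\partial\Pi$ consisting of at most $\mu(t)$ short edges.

2) For distinct $\mathcal S$--cells $\Pi,\Pi'$, the vertices within $\rho$--distance $t$ of both have at most $\varphi(t)$ different images in $G$.
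\end{lem}

\begin{proof}
Consider a Jordan curve in $\Delta$ made of short edges and of chords of $\mathcal S$--cells, with at most one chord per cell. Label each chord by the appropriate, possibly trivial, element of $H_i$. The curve bounds a subdiagram, and by minimality the number of $\mathcal R$--cells in it equals the area of its boundary label. The ends of a chord divide the boundary of its cell into two arcs, one of which lies in the subdiagram. By (O1), each edge of this arc lies on the curve or on an $\mathcal R$--cell of the subdiagram.

1) We may assume that the vertices are distinct. Apply the above to a $\rho$--geodesic between them together with a chord of $\Pi$. The boundary label has absolute length at most $2Mt$, so the arc has at most $t+M\dabs(2Mt)$ edges.

2) Suppose first that the cells belong to the same coset of $H_i$, and let $u,v$ be two of the vertices in question. Choose $\rho$--geodesics $p,p'$ of length at most $2t$ from vertices $x,y\in\partial\Pi$ to $\partial\Pi'$, with $\rho(u,x)\le t$ and $\rho(v,y)\le t$. If they meet, then $\rho(x,y)\le4t$. Otherwise they form a Jordan curve with chords of $\Pi$ and $\Pi'$. The labels of $p$ and $p'$ represent elements of $H_i$, and each can be replaced by a single letter using at most $\dabs(4Mt)$ relators. What remains is a relation of $H_i$. Hence $\rho(x,y)\le4t+2M\dabs(4Mt)$. In both cases $\rho(u,v)\le\mu(t)$, and the images lie in a ball of radius $M\mu(t)$.

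Now let the cells belong to distinct cosets $P$ of $H_i$ and $P'$ of $H_j$. For each image $g$ choose $f,f'\in G$ of length at most $Mt$ with $gf\in P$ and $gf'\in P'$. If $g_1,g_2$ give the same pair, then
$$f^{-1}g_1^{-1}g_2f\in H_i\cap wH_jw^{-1},\qquad w=f^{-1}f'.$$
Since $P\ne P'$, we have $i\ne j$ or $w\notin H_i$. So there are at most $\beta(Mt)^2\iota(2Mt)$ images.
\end{proof}

\section{The total size of large cells}

For an $\mathcal S$--cell $\Pi$, let $d(\Pi)$ be the $d_X$--diameter of the image of its vertex set. Let $\Phi(s)$ be the sum of $d(\Pi)$ over the $\mathcal S$--cells of perimeter greater than $s$. Then
\begin{equation}\label{ends}
L-Msn\le\Phi(s)\le M^2A\qquad(s\ge1).
\end{equation}
The upper bound holds because $d(\Pi)$ is at most $M$ times the number of short edges of $\Pi$. For the lower bound, an edge of $q$ of weight greater than $Ms$ lies on an $\mathcal S$--cell of perimeter greater than $s$, and different edges lie on different cells.

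The next lemma is the heart of the argument.

\begin{lem}\label{step}
Let $s\ge M$ be an integer and $s'=s\varphi(2s^2)$. Then
$$\Phi(s')\le\frac23\,\Phi(s)+10M^2\Bigl(\frac As+sn\Bigr).$$
\end{lem}

\begin{proof}
Write $\varphi=\varphi(2s^2)$. Call a cell {\it small} if its perimeter is at most $s$, {\it large} if its perimeter exceeds $s'$, and {\it medium} otherwise. All $\mathcal R$--cells are small. The number $b$ of large cells is at most $(MA+n)/s'$.

\smallskip
{\it Territories.} Large cells have height $0$. The height of a small cell is the least $h$ for which it ends a chain $\Pi_0,\dots ,\Pi_h$, where $\Pi_0$ is large, the other cells are small, and consecutive cells share an edge. Let $E_k$ be the set of edges between cells of heights $k$ and $k+1$. These sets are disjoint and consist of short edges, so we can fix $k\in\{1,\dots ,s\}$ with $|E_k|\le MA/s$.

For each cell of height $h\in\{1,\dots ,k\}$ choose an edge that it shares with a cell of height $h-1$. Crossing the chosen edges, we travel from the given cell to a large cell, which we enter through an edge called the {\it root} of the given cell. All vertices of the given cell are within $\rho$--distance $s^2$ of both ends of its root. The {\it territory} of a large cell consists of the cell itself and all cells leading to it. Territories have no cells in common and are connected in the dual graph.

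\smallskip
{\it Estimating one diameter.} Let $\Pi$ be large, and let $x,y\in\partial\Pi$ realize $d(\Pi)$. They divide $\partial\Pi$ into arcs $B$ and $B'$, named so that $B$ has no external edge. Let $N$ be the set of cells with roots in $B$. The chain $B+\partial N$, taken modulo $2$, has boundary $x+y$. It therefore contains a path from $x$ to $y$.

To each edge of the chain assign the interval between the values of $d_X(x,\cdot)$ at its ends. These intervals cover $[0,d(\Pi)]$. Each edge of the chain borders the territory of $\Pi$ and is of one of four kinds.

(a) It is an external edge of a cell of $N$. Its interval has length at most $Ms$.

(b) It belongs to $E_k$. Its interval has length at most $M$.

(c) It separates two cells of the territory of $\Pi$. Then either it lies in $B$ and borders a cell with root in $B'$, or it borders a cell of $N$ and lies in $B'$ or on a cell with root in $B'$. In all cases its ends are within $\rho$--distance $s^2$ of a vertex $u\in B$ and of a vertex $v\in B'$. By Lemma \ref{contact}, an arc of at most $\varphi$ short edges joins $u$ to $v$, and this arc contains $x$ or $y$. So both ends of the edge are within $d_X$--distance $2M\varphi$ of $x$, or both are within this distance of $y$. All edges of this kind together cover a part of $[0,d(\Pi)]$ of measure at most $4M\varphi$.

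(d) On its other side lies a medium cell $\Pi'$, or the territory of another large cell $\Pi'$. We then say that $\Pi$ and $\Pi'$ are {\it neighbors}. The edge is short, and its ends are within $\rho$--distance $s^2$ of both $\Pi$ and $\Pi'$. By Lemma \ref{contact}, the edges corresponding to a given $\Pi'$ cover a set of measure at most $2M\varphi$. If $\Pi'$ is medium, this measure is also at most $d(\Pi')$.

\smallskip
{\it Summation.} We add these estimates over all large $\Pi$. An edge of kind (a) or (b) borders only one territory. Hence the kinds (a), (b), (c) contribute at most $Msn+M^2A/s+4M\varphi b$.

The neighbor relation defines a simple graph on the large and medium cells. It is a minor of the dual graph, so it is planar. At most $3b$ of its edges join two large cells. Each of them is counted twice, so they contribute at most $12M\varphi b$. The medium cells with at most two neighbors contribute at most $2(\Phi(s)-\Phi(s'))$. Finally, suppose that $b'$ medium cells have at least three neighbors, and that $e$ edges of the graph end at these cells. These edges form a bipartite planar graph, whence $e\le2(b+b')\le2b+2e/3$ and $e\le6b$. They contribute at most $12M\varphi b$.

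Since $\varphi b\le(MA+n)/s$, we obtain
$$
\Phi(s')\le2\bigl(\Phi(s)-\Phi(s')\bigr)+29M^2\Bigl(\frac As+sn\Bigr),
$$
and the lemma follows.
\end{proof}

Define $s_0=M$ and $s_{j+1}=s_j\varphi(2s_j^2)$. This sequence does not depend on $q$. It is increasing, and $s_j\ge2^j$.

\begin{prop}\label{key}
For every $J\ge0$, a coset--simple cycle with $n$ edges, absolute length $L$, and area $A$ satisfies
$$L\le61M^2(2/3)^JA+31M^2s_Jn.$$
\end{prop}

\begin{proof}
Iterating Lemma \ref{step} and using the upper bound in (\ref{ends}), we get
\begin{align*}
\Phi(s_J)&\le(2/3)^JM^2A+10M^2\sum_{j<J}(2/3)^{J-1-j}\bigl(2^{-j}A+s_Jn\bigr)\\
&\le61M^2(2/3)^JA+30M^2s_Jn.
\end{align*}
Now apply the lower bound in (\ref{ends}) with $s=s_J$.
\end{proof}

\section{Proofs of the criteria}

\begin{proof}[Proof of Theorem \ref{main}]
The implication $1)\Rightarrow2)$ follows from (O2) and the inequality $\dabs\le\drel$. Conversely, suppose that $\dabs(t)\le Ct$. Choose $J$ with $61M^2(2/3)^JC\le1/2$. For a coset--simple cycle we have $A\le CL$, so Proposition \ref{key} gives $L\le62M^2s_Jn$. Hence $A\le62CM^2s_Jn$, and $\drel$ is linear by Lemma \ref{cut}.
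\end{proof}

\begin{proof}[Proof of Corollary \ref{ord}]
Necessity follows from (O2). For sufficiency, write each $h\in\mathcal H$ as a product of $O(|h|_X)$ generators of its subgroup, and replace each generator by a fixed word over $X$. A word of absolute length $n$ thus becomes a word of length $O(n)$ over $X$, at the expense of $O(n)$ relators. So $\dabs$ is linear and Theorem \ref{main} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
The function $\varphi$ is now elementarily bounded, so $s_j\le\tow(cj+c)$ for some integer $c\ge1$. Given a coset--simple cycle with $L$ large, take $J=\lfloor(\log^*L-2)/c\rfloor-1$. Then $s_J\le\tow(\log^*L-2)\le\log_2L$. The hypothesis on $\dabs$ gives $61M^2(2/3)^JA\le L/2$ once $L$ is large enough. By Proposition \ref{key}, $L\le62M^2n\log_2L$.

It follows that $A\le\dabs(L)\le Cn^{3/2}$ for all coset--simple cycles and some constant $C$. By Lemma \ref{cut}, $\drel(n)\le Cn^{3/2}$, and (O3) completes the proof.
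\end{proof}

\chapter{Groups with almost linear absolute Dehn functions}

We describe an operation which embeds a group $K$ with three distinguished subgroups in a new group $G$ of the same kind. Intersections of conjugates of the distinguished subgroups of $K$ reappear in $G$, but at a much larger scale, while the ratio of area to length grows only by a universal factor. The examples are obtained by iterating this operation infinitely often.

\section{Flag graphs}

Let $S=S_1\sqcup S_2\sqcup S_3$, where $S_i=\{a_i,b_i\}$. A letter of $S_i^{\pm1}$ has two {\it colors}, the elements of $\{1,2,3\}\setminus\{i\}$. A word is {\it monochromatic} if its letters have a color in common. A {\it marked group} is a group $K$ generated by $S$ in which no letter is trivial. Let $K_c$ be the subgroup generated by the letters of color $c$. {\it Cosets} of $K$ are the elements of $\bigsqcup_cK/K_c$, and $d(Q,Q')$ is the distance between two cosets in the word metric.

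The Cayley graph of $K$ has one edge from $g$ to $gs$ for each $g\in K$ and $s\in S$. It has no loops. A {\it flag} is a triple $(g,e,c)$ consisting of an edge $e$, an end $g$ of $e$, and a color $c$ of $e$. Two flags lie in the same {\it panel} of type $1$, $2$, or $3$ if they differ at most in the edge, the vertex, or the color, respectively.

Let $Z=Z(K)$ be the bipartite incidence graph of flags and panels, and let $Z_c$ be obtained by deleting the panels of type $c$. The graph $Z$ is connected, and $K$ acts freely on it. There are $24$ orbits of flags, and we number them once and for all, independently of $K$. Sending a panel of type $2$ to the origin of its edge, and every other vertex of $Z$ to its vertex $g$, defines a $1$--Lipschitz {\it projection} to the Cayley graph.

\begin{lem}\label{flag}
1) Every circuit in $Z$ has at least $8$ edges.

2) The components of $Z_1$ and $Z_2$ correspond to the edges and the vertices of the Cayley graph. They have diameter at most $8$ and trivial stabilizers. The components of $Z_3$ correspond to the cosets of $K$. Each is the Cayley graph of its coset, with every edge subdivided into four.

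3) A non--backtracking path of at most $3$ edges with ends in a component of $Z_c$ lies in that component.

4) If $\{c,c',i\}=\{1,2,3\}$, a non--empty intersection of a component of $Z_c$ with a component of $Z_{c'}$ is a single panel of type $i$ together with its flags.
\end{lem}

\begin{proof}
Panels of different types share at most one flag. A circuit of length $6$ would use one panel of each type, and so would change the color exactly once. This proves 1).

A component of $Z_1$, $Z_2$, or $Z_3$ consists of the flags with a given edge, a given vertex, or a given color and coset, respectively. This gives 2) and 4). It also shows that distinct flags of a panel of type $c$ lie in different components of $Z_c$. Thus a non--backtracking path that leaves a component needs at least four edges to return.
\end{proof}

\section{The construction}

Fix a positive integer $\ell$. In the free group $F(a,b)$, the words
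$$u_\nu=a^{\nu\ell}b^\ell a^{-\nu\ell}\qquad(\nu=1,\dots ,24)$$
have length at most $49\ell$. They freely generate a subgroup whose nontrivial elements have length at least $\ell$.

Let $A$ be a finite quotient of $F(a,b)$ in which the ball of radius $1000\ell$ embeds. We may take $|A|\le(5^{2000\ell})!$, by extending the partial right multiplications by $a$ and $b$ on the ball of radius $2000\ell$ to permutations of that ball. Then:
\begin{itemize}
\item[$(*)$] a non--empty reduced word of length at most $16$ in the $u_\nu^{\pm1}$ represents an element of $A$ of word length at least $\ell$.
\end{itemize}
Let $A_i$ be a copy of $A$ generated by $S_i$.

Given a marked group $K$, label the edge of $Z$ going from a flag in the $\nu$th orbit to its panel of type $i$ by the word $u_\nu(a_i,b_i)$. Paths in $Z_c$ then have labels of color $c$. Define
$$
G=K^{(\ell)}=(A_1*A_2*A_3)\,/\,\langle\!\langle\text{labels of closed paths in }Z\rangle\!\rangle .
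$$
This notation is kept until the last section of the chapter.

\begin{lem}\label{complex}
The group $G$ acts on a complete CAT$(-1)$ simplicial $2$--complex $Y$ with the following properties.

1) There are three kinds of vertices: {\rm chambers}, {\rm hinges}, and {\rm cone vertices}. Their stabilizers are, respectively, trivial, conjugate to some $A_i$, and isomorphic to $K$. All other points have trivial stabilizers. In particular, the $A_i$ embed in $G$, so $G$ is marked.

2) Chambers and hinges span the incidence graph $T$ of the elements $g\in G$ and the sets $gA_i$. The link of a cone vertex is a copy of $Z$ in $T$, with flags at chambers and panels of type $i$ at hinges $gA_i$. The stabilizer acts on this copy as $K$ acts on $Z$.

3) Each triangle has angles $\pi/2$, $\pi/8$, $\pi/4$ at its chamber, hinge, and cone vertex, respectively.
\end{lem}

\begin{proof}
Take a tripod with the trivial group at the center and $A_1,A_2,A_3$ at the leaves. Attach the cone over the finite graph $Z/K$, sending flags to the center and panels of type $i$ to the $i$th leaf, and twisting each edge by its label. Place $K$ at the apex, using the epimorphism $\pi_1(Z/K)\to K$, whose kernel is $\pi_1(Z)$. Edges and triangles carry trivial groups. By van Kampen's theorem, this complex of groups has fundamental group $G$. Make the triangles hyperbolic with the stated angles.

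We examine the links in the local developments. At the center the link is the complete bipartite graph $K_{3,24}$, of girth $4$. At the apex it is $Z$, of girth at least $8$. At the $i$th leaf its vertices are the elements $g\in A_i$ and the pairs formed by an element of $A_i$ and an orbit of panels of type $i$. For each $\nu$, an edge joins $g$ to the pair formed by $gu_\nu$ and the orbit of panels of type $i$ containing flags of the $\nu$th orbit. Along a non--backtracking path of $k$ edges, the group element is therefore multiplied by a reduced word of length $k$ in the $u_\nu^{\pm1}$. By $(*)$ the girth exceeds $16$.

So every circuit in every link has angular length at least $2\pi$. A complex of groups with this property is developable, and its simply connected development is CAT$(-1)$ \cite[Theorem III.$\mathcal C$.4.17]{BH}. This development is $Y$.
\end{proof}

Since fixed sets are convex, a nontrivial element of $G$ fixes at most one point of $Y$.

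Each edge of $Y$ has a {\it position} in $G$. If one of its ends is a chamber $g$, the position is $g$. An edge from a cone vertex to a panel of type $i$ has position $gu_\nu(a_i,b_i)$, where $g$ is any flag of that panel and $\nu$ is the number of its orbit. This does not depend on the flag. In a triangle, the two edges at the chamber have the same position. At each of the other two corners, the positions differ by the label of the edge of $Z$ on which the triangle is based.

Let $P$ be a coset of $G_c$. Its elements are the chambers of a component $T_P$ of the graph obtained from $T$ by deleting the hinges $gA_c$. Let $Y_P$ be the union of $T_P$ and the cones over all components of copies of $Z_c$ that lie in $T_P$.

\begin{lem}\label{convex}
1) The subcomplex $Y_P$ is convex. Its link at any of its cone vertices is a single component of $Z_c$.

2) If distinct cosets $P,P'$ share an element $g$, then $P\cap P'=gA_i$ for some $i$.
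\end{lem}

\begin{proof}
1) Attach to $T_P$ a separate cone for each pair consisting of a cone vertex and a component in its link that lies in $T_P$. The resulting connected complex maps onto $Y_P$. Its links embed in those of $Y$ as $\pi$--convex subgraphs, that is, they contain every geodesic of length less than $\pi$ between their points. Indeed, at a hinge we get the whole link, at a chamber we get $K_{2,24}\subset K_{3,24}$, and at a cone vertex Lemma \ref{flag}(3) applies. So the map to $Y$ is a local isometry. Since $Y$ is CAT$(0)$, it is an isometric embedding \cite[Proposition II.4.14]{BH}.

2) The cosets have different colors $c,c'$. Let $i$ be the third number. The intersection $Y_P\cap Y_{P'}$ is connected and contains the closed star of the hinge $gA_i$. No edge of the intersection leaves this star. This is clear at the chambers, and at the cone vertices it follows from 1) and Lemma \ref{flag}(4). So the intersection equals the star.
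\end{proof}

\section{Disc diagrams and intersections of stabilizers}

The {\it syllables} of a word over $S^{\pm1}$ are its maximal subwords over a single $S_i^{\pm1}$. Call the word {\it reduced} if none of its syllables is trivial in the corresponding $A_i$. Geodesic words are reduced. A non--empty reduced word of length $n$, read from a chamber, defines a non--backtracking path $p$ in $T$ which passes through one hinge for each syllable.

We close $p$ up by $k\in\{0,1,2\}$ further paths in $Y$, each having prescribed distinct ends and lying in a prescribed subcomplex $Y_P$. For $k=0$ this means that $p$ is closed. The $k+1$ ends of these paths and of $p$ are called {\it junctions}. Choose the closing paths and a disc diagram $D\to Y$ for the resulting loop so as to minimize first the number $N$ of triangles and then the length of the closing paths. For a vertex $v$ of $D$, put
$$\kappa(v)=2\pi-\pi\chi(\text{link of }v\text{ in }D)-(\text{sum of the angles at }v).$$

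\begin{lem}\label{GB}
No closing path visits a vertex of $D$ twice, and
$$2\pi+\frac{\pi N}8\le\frac{\pi n}\ell+\sum_{v\ \mathrm{junction}}\kappa(v).$$
Each term of the last sum is at most $\pi$. In particular, $N\le8n/\ell$ if $k\le1$.
\end{lem}

\begin{proof}
A loop in a closing path could be cut off together with the subdiagram it bounds, which proves the first claim. The angles of a triangle add up to $\pi-\pi/8$. So the combinatorial Gauss--Bonnet formula \cite[Theorem 4.6]{MW} gives $\sum_v\kappa(v)=2\pi+\pi N/8$.

By minimality, the links of $D$ are immersed in those of $Y$. Hence $\kappa\le0$ at interior vertices. We also have $\kappa\le0$ at vertices that the boundary visits more than once. At any other vertex, $\kappa=\pi-\theta$, where $\theta$ is the sum of the angles. Suppose that such a vertex is not a junction and that $\theta<\pi$.

It cannot lie on a closing path. Otherwise $\theta>0$ by the first claim, and the triangles at the vertex map into $Y_P$ by $\pi$--convexity. We could then push the path across one of them and reduce $N$.

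It cannot be a chamber on $p$, since different hinges are at angular distance $\pi$ in the link of a chamber.

So it is a hinge on $p$, and its syllable is a nontrivial product of fewer than $8$ elements $u_\nu^{\pm1}$. By $(*)$ this syllable has length at least $\ell$. There are thus at most $n/\ell$ such vertices.
\end{proof}

\begin{lem}\label{descent}
Let $P\ne P'$ be cosets of $G$, and suppose that $I=\Stab(P)\cap\Stab(P')$ is nontrivial. If $d(P,P')=0$, then $I$ is conjugate to some $A_i$. Otherwise $I$ embeds in $\Stab(Q)\cap\Stab(Q')$ for some cosets $Q\ne Q'$ of $K$ with
$$d(Q,Q')\le2d(P,P')/\ell.$$
\end{lem}

\begin{proof}
The first case is Lemma \ref{convex}(2). Suppose that $n=d(P,P')>0$.

If $Y_P$ and $Y_{P'}$ were disjoint, they would be at positive distance, as $Y$ has only one shape of triangle. Two closed convex sets at positive distance in a complete CAT$(-1)$ space are joined by a unique shortest segment. The group $I$ would fix this segment pointwise, which is impossible.

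So $Y_P\cap Y_{P'}$ is non--empty and connected. It contains no chamber, and hence no hinge. It is therefore a single cone vertex $z$. The group $I$ fixes $z$ and preserves the disjoint links $C,C'$ of $Y_P,Y_{P'}$ at $z$. By Lemma \ref{flag}(2), these are components of $Z_3$. Let $Q\ne Q'$ be the corresponding cosets of $K$. Then $I$ stabilizes both, and it remains to estimate $d=d(Q,Q')$. We may assume that $d\ge1$.

Apply Lemma \ref{GB} to a shortest word from $P$ to $P'$, closed up by paths in $Y_{P'}$ and $Y_P$ that meet at $z$. The boundary of $D$ visits this junction only once. Its link is thus a path $\gamma$ in $Z$ between $C$ and $C'$, and its curvature is $\pi-\pi l(\gamma)/4$. Since $N\ge l(\gamma)$, the lemma yields
$$3l(\gamma)/8\le1+n/\ell.$$
On the other hand, $\gamma$ leaves $C$ through a panel of type $3$, then crosses at least $d$ panels of type $2$, and enters $C'$ through another panel of type $3$. Hence $l(\gamma)\ge2d+4$, and $d\le2n/\ell$.
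\end{proof}

\section{Filling and distortion}

Let $w$ be a word that is trivial in a marked group $K$. Define $\cost_K(w)$ to be the least total perimeter of the cells in a van Kampen diagram for $w$ whose cells are labelled by monochromatic relations of $K$. It is infinite if there is no such diagram. Put
$$
\alpha_K(t)=\sup_{0<\|w\|\le t}\frac{\cost_K(w)}{\|w\|},\qquad
\lambda_K(t)=\max_c\ \sup_{h\in K_c,\ 0<|h|\le t}\frac{|h|_c}{|h|}.
$$
Here $\|w\|$ is the number of letters, $|h|$ is the word length in $K$, and $|h|_c$ is the word length in the letters of color $c$. Empty suprema are $0$, so both functions vanish for $t<1$.

\begin{prop}\label{rec}
There is a constant $C_0\ge1$, independent of $K$ and $\ell$, such that
$$
\alpha_G(t)\le C_0\bigl(1+\alpha_K(8t/\ell)\bigr),\qquad
\lambda_G(t)\le C_0\bigl(1+\lambda_K(8t/\ell)\bigr).
$$
\end{prop}

The first inequality requires a lemma. A closed non--backtracking path $\gamma$ in $Z$ projects to a loop $\bar\gamma$ in the Cayley graph of $K$, with one edge for each passage through a panel of type $2$. We apply $\cost$ to paths through their labels.

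\begin{lem}\label{thick}
$\cost_G(\gamma)\le26\cdot49\,\ell\,\bigl(l(\gamma)+\cost_K(\bar\gamma)\bigr)$.
\end{lem}

\begin{proof}
If $\bar\gamma$ has no edges, then $\gamma$ lies in $Z_2$ and its label is monochromatic. Otherwise take an optimal diagram $E$ for $\bar\gamma$, and choose a common color for the letters of each cell. Each side of each edge of $E$ now has a color. On the outside we use the color in which $\gamma$ crosses the edge.

Thicken $E$ as follows. Replace each side of an edge by the passage through the panel of type $2$ given by that edge and color. Join the two sides at each end of the edge through a panel of type $3$. At each corner of a cell, join the two flags through their common panel of type $1$. At each outer corner, insert the corresponding subpath of $\gamma$, which lies in $Z_2$.

We get a planar diagram mapping to $Z$ with boundary $\gamma$. Its cells come from the edges, vertices, and cells of $E$, and their boundaries lie in $Z_1$, $Z_2$, and $Z_3$, respectively. Their labels are therefore monochromatic relations of $G$.

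Put $r=l(\gamma)+\cost_K(\bar\gamma)$. The diagram $E$ has at most $r$ edges. So the new diagram has at most $13r$ edges, and its cells have total perimeter at most $26r$. Each edge carries a word of length at most $49\ell$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rec}]
{\it Filling.} Let $w$ be a word of length $n\le t$ that is trivial in $G$. Deleting trivial syllables one at a time makes it reduced, at a total cost of at most $n$. If the result is non--empty, Lemma \ref{GB} with $k=0$ gives a diagram $D$ with $N\le8n/\ell$ triangles. The cone vertices of $D$ are interior. Their links are closed non--backtracking paths $\gamma_1,\gamma_2,\dots$ in $Z$ of total length $N$.

Place a point on each edge of $D$, and join the points on consecutive edges around each vertex. Label each joining arc by the word for the difference of the two positions. This word is empty at a chamber, a syllable at an outer corner of a hinge, and some $u_\nu^{\pm1}$ at any other corner. We obtain a van Kampen diagram for the reduced word, with one cell for each triangle and each vertex of $D$.

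The cells at cone vertices are labelled by the labels of the $\gamma_j$. All other cells are labelled by relations of a single $A_i$, and their total perimeter is at most $n+147\ell N$. By Lemma \ref{thick},
$$
\cost_G(w)\le2n+147\ell N+26\cdot49\,\ell N\bigl(1+\alpha_K(N)\bigr).
$$
Since $\ell N\le8n$, this gives the first inequality.

\smallskip
{\it Distortion.} Let $h\in G_c$ have length $n$, where $0<n\le t$. Apply Lemma \ref{GB} with $k=1$ to a geodesic word for $h$, closed up by a path $q$ in $Y_P$ with $P=G_c$. Again $N\le8n/\ell$. The positions of the edges of $q$ lead from $h$ to $1$. We estimate the $|\cdot|_c$--length of the change of position at each inner vertex $v$ of $q$. Let $N_v$ be the number of triangles of $D$ at $v$.

At a chamber there is no change.

At a hinge, go around $v$ from one edge of $q$ to the other, avoiding the outer corner between them. Since $q$ visits $v$ only once, we meet only corners of triangles and outer corners of $p$. The change is thus at most $49\ell N_v$ plus the lengths of the syllables of $p$ at $v$.

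At a cone vertex, the link of $v$ in $D$ is a path of $N_v\ge1$ edges in $Z$. By Lemma \ref{convex}, its ends lie in one component $C$ of $Z_c$. If $c\ne3$, the ends are at distance at most $8$ in $C$. If $c=3$, they project to elements of one coset of $K$ at distance at most $N_v$, and hence are at distance at most $6+4\lambda_K(N)N_v$ in $C$. Each edge of $C$ carries a word of color $c$ and length at most $49\ell$.

Adding up, we get
$$|h|_c\le n+49\ell N+49\ell N\bigl(8+4\lambda_K(N)\bigr),$$
which gives the second inequality.
\end{proof}

\section{Proof of Theorem \ref{sharp}}

Put $C_1=2C_0$, which we may assume to be an integer. Let $\ell_0,\ell_1,\dots$ be multiples of $8$ with $\ell_j\ge8C_1$, and let $A^j$ be the finite group chosen for $\ell_j$.

\smallskip
{\it The groups.} For $r\ge0$ put $G^{r,r}=A^r_1*A^r_2*A^r_3$, and $G^{j,r}=(G^{j+1,r})^{(\ell_j)}$ for $j<r$. An epimorphism of marked groups induces a label--preserving covering of their flag graphs. By descending induction on $j$, we therefore have epimorphisms $G^{j,r}\to G^{j,r+1}$ that are the identity on $S$. Let $G^j$ be their direct limit, which is again a marked group. Every closed path in $Z(G^{j+1})$ lifts to a closed path in $Z(G^{j+1,r})$ for large $r$. Hence
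$$G^j=(G^{j+1})^{(\ell_j)}\qquad\text{for all }j.$$
We take $G=G^0$, $X=S^{\pm1}$, and $H_c=G_c$.

\smallskip
{\it The absolute Dehn function.} For $n\ge1$, let $J=J(n)$ be the least integer with $\prod_{j<J}(\ell_j/8)>n$. Applying Proposition \ref{rec} $J$ times, we get $\alpha_G(n)\le C_1^J$ and $\lambda_G(n)\le C_1^J$. In particular $\alpha_G$ is finite, so $G$ is defined by its monochromatic relations.

Consequently $G$ has a finite relative presentation whose twelve relators identify each letter of $S$ with its copies in the two subgroups $H_c$ containing it. In this presentation, the area of a monochromatic relation is at most its length. So $\Area(w)\le\cost_G(w)$ for words over $X$.

Take a trivial word of absolute length at most $n$, and replace each letter from $H_c$ by a shortest word of color $c$. This uses at most $n'=C_1^Jn$ relators and gives a word over $X$ of length at most $n'$. Since $\ell_j\ge8C_1$, we have $J(n')\le2J$. Therefore
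\begin{equation}\label{upper}
\dabs(n)\le n'+n'C_1^{2J}\le n\,C_1^{4J(n)}.
\end{equation}

\smallskip
{\it Almost malnormality.} Let two distinct cosets of $G$, at distance $d_0$, have a nontrivial common stabilizer $I$. Lemma \ref{descent} produces pairs of cosets of $G^1,G^2,\dots$ at distances $d_{j+1}\le2d_j/\ell_j$, and this continues as long as $d_j>0$. It must stop at some $k$ with $d_k=0$, and then $I$ embeds in $A^k$. If $k\ge2$, then $d_{k-1}\ge1$, so $d_0\ge d_{k-2}\ge\ell_{k-2}/2$. Thus
\begin{equation}\label{iota}
\iota(t)\le\max\{|A^k|\;:\;k\le1\ \text{ or }\ \ell_{k-2}\le2t\}.
\end{equation}
In each of the three cases below, either $\ell_j\to\infty$ or all the $A^j$ coincide. So the right hand side is finite.

\smallskip
{\it Failure of relative hyperbolicity.} Call a nontrivial element {\it shared} if it stabilizes two distinct cosets.

In a finitely generated relatively hyperbolic group, the shared elements form finitely many conjugacy classes. To see this, let $h\ne1$ stabilize $P\ne P'$. Let $p$ be a shortest path from $P$ to $P'$ in the relative Cayley graph, with ends $x$ and $x'$. Let $e$ be the edge of $P$ from $x$ to $hx$, and $e'$ the edge of $P'$ from $x'$ to $hx'$. Neither $p$ nor $hp$ has an edge in $P$ or $P'$. So $e(hp)$ and $pe'$ are $(1,2)$--quasi--geodesics without backtracking and with the same ends, and the second has no edge in $P$. By bounded coset penetration \cite[Theorem 3.23]{O}, the word length of $x^{-1}hx$ is bounded by a constant.

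Our group has infinitely many such classes. Identify $G^{j+1}$ with the stabilizer of a cone vertex $z_j$ in the complex of $G^j$. A shared element of $G^{j+1}$ preserves two distinct components of $Z_3$ in the link of $z_j$. By Lemma \ref{convex}(1) these lie in distinct cosets of $G^j$, so the element is shared in $G^j$. The generator $t_j=a_3$ of $G^j$ lies in $G^j_1\cap G^j_2$. It is thus shared in $G^j$, and hence in $G$.

Suppose that $g\in G$ conjugates $t_j$ to $t_k$, where $j<k$. If $j\ge1$, both elements have $z_0$ as their only fixed point, so $g\in G^1$. Repeating this argument, we find $g\in G^j$. But in the complex of $G^j$ the only fixed point of $t_j$ is a hinge, while $t_k$ fixes $z_j$. This contradiction shows that $G$ is not hyperbolic relative to $\{H_1,H_2,H_3\}$.

\smallskip
{\it The choice of parameters.}

1) Take an increasing sequence with $f(\ell_j/8)\ge C_1^{4(j+2)}$. If $J=J(n)\ge2$, then $n\ge\ell_{J-2}/8$. So (\ref{upper}) gives $\dabs(n)\le nf(n)$.

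2) Take $\ell_0=8C_1$ and $\ell_{j+1}=2^{\ell_j}$. Then $\ell_j/8\ge\tow(j)$, so $J(n)\le\log^*n+2$, and (\ref{upper}) gives the required bound. The order of $A^k$ is at most $(5^{2000\ell_k})!$, and $\ell_k=2^{2^{\ell_{k-2}}}$. So $\iota$ is elementarily bounded by (\ref{iota}).

3) Take all $\ell_j$ equal to one number $\ell$, and all $A^j$ equal. Then $\iota$ is bounded by (\ref{iota}), and $J(n)\le1+\log n/\log(\ell/8)$. For large $\ell$, (\ref{upper}) gives $\dabs(n)=O(n^{1+\varepsilon})$. \qed

\setcounter{chapter}{4}\setcounter{thm}{0}
\chapter*{Open questions}
\addcontentsline{toc}{chapter}{Open questions}

All our examples contain torsion. When $\iota$ is bounded, Theorems \ref{gap} and \ref{sharp} leave room between $n\cdot2^{o(\log^*n)}$ and $n^{1+\varepsilon}$.

\begin{prob}
Let $\{H_1,\dots ,H_m\}$ be a malnormal collection in a torsion free group. How slowly can $\dabs$ grow without being linear?
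\end{prob}

For the subgroups constructed in Chapter 3 we have proved only an almost linear bound on the distortion.

\begin{prob}
Can the subgroups in Theorem \ref{sharp} be chosen undistorted?
\end{prob}

Lemma \ref{step} uses the planarity of diagrams in an essential way.

\begin{prob}
Does Theorem \ref{main} remain true for homological fillings?
\end{prob}

\begin{thebibliography}{99}
\addcontentsline{toc}{chapter}{Bibliography}

\bibitem{B2} B.H. Bowditch, {\it A short proof that a subquadratic isoperimetric inequality implies a linear one}, Michigan Math. J. {\bf 42} (1995), 103--107.

\bibitem{B} B.H. Bowditch, {\it Relatively hyperbolic groups}, Internat. J. Algebra Comput. {\bf 22} (2012), 1250016.

\bibitem{BH} M.R. Bridson, A. Haefliger, Metric spaces of non-positive curvature, Springer, 1999.

\bibitem{CHK} R. Coulon, M. Hull, C. Kent, {\it A Cartan--Hadamard type result for relatively hyperbolic groups}, Geom. Dedicata {\bf 180} (2016), 339--371.

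\bibitem{Da} F. Dahmani, {\it Finding relative hyperbolic structures}, Bull. London Math. Soc. {\bf 40} (2008), 395--404.

\bibitem{DGO} F. Dahmani, V. Guirardel, D. Osin, {\it Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces}, Mem. Amer. Math. Soc. {\bf 245} (2017), no. 1156.

\bibitem{Dr} C. Dru\c tu, {\it Relatively hyperbolic groups: geometry and quasi-isometric invariance}, Comment. Math. Helv. {\bf 84} (2009), 503--546.

\bibitem{DS} C. Dru\c tu, M. Sapir, {\it Tree-graded spaces and asymptotic cones of groups}, with an appendix by D. Osin and M. Sapir, Topology {\bf 44} (2005), 959--1058.

\bibitem{Du} M.J. Dunwoody, {\it An inaccessible group}, Geometric group theory, Vol. 1, London Math. Soc. Lecture Note Ser. 181, 1993, 75--78.

\bibitem{F} B. Farb, {\it Relatively hyperbolic groups}, Geom. Funct. Anal. {\bf 8} (1998), 810--840.

\bibitem{Gr} M. Gromov, {\it Hyperbolic groups}, Essays in group theory, Springer, 1987, 75--263.

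\bibitem{Gr2} M. Gromov, {\it Random walk in random groups}, Geom. Funct. Anal. {\bf 13} (2003), 73--146.

\bibitem{GM} D. Groves, J.F. Manning, {\it Dehn filling in relatively hyperbolic groups}, Israel J. Math. {\bf 168} (2008), 317--429.

\bibitem{Hr} G.C. Hruska, {\it Relative hyperbolicity and relative quasiconvexity for countable groups}, Algebr. Geom. Topol. {\bf 10} (2010), 1807--1856.

\bibitem{HMS} S. Hughes, E. Mart\'\i nez-Pedroza, L.J. S\'anchez Salda\~na, {\it Quasi-isometry invariance of relative filling functions}, with an appendix by A. Minasyan, arXiv:2107.03355.

\bibitem{JR} R. Ji, B. Ramsey, {\it The isocohomological property, higher Dehn functions, and relatively hyperbolic groups}, arXiv:0808.3762.

\bibitem{K} I. Kapovich, {\it On Dehn functions for infinite group presentations}, arXiv:2606.01290.

\bibitem{MW} J.P. McCammond, D.T. Wise, {\it Fans and ladders in small cancellation theory}, Proc. London Math. Soc. {\bf 84} (2002), 599--644.

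\bibitem{Ol1} A.Yu. Olshanskii, {\it Hyperbolicity of groups with subquadratic isoperimetric inequality}, Internat. J. Algebra Comput. {\bf 1} (1991), 281--289.

\bibitem{Ol2} A.Yu. Olshanskii, {\it On residualing homomorphisms and $G$-subgroups of hyperbolic groups}, Internat. J. Algebra Comput. {\bf 3} (1993), 365--409.

\bibitem{O} D.V. Osin, {\it Relatively hyperbolic groups: intrinsic geometry, algebraic properties, and algorithmic problems}, Mem. Amer. Math. Soc. {\bf 179} (2006), no. 843; arXiv:math/0404040.

\bibitem{PSS} Vyshnav PT, P. Sardar, R. Sardar, {\it A characterization of relative hyperbolicity via Morse and contracting boundaries}, arXiv:2603.23141.

\bibitem{Si} A. Sisto, {\it On metric relative hyperbolicity}, arXiv:1210.8081.

\bibitem{St} J.R. Stallings, {\it Non-positively curved triangles of groups}, Group theory from a geometrical viewpoint, World Scientific, 1991, 491--503.

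\end{thebibliography}
\end{document}
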